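\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{Shortest Paths without a Map,\\ but with Exponential Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papadimitriou and Yannakakis asked in 1989 how well a searcher can cross a
weighted graph that is revealed one layer at a time. For layers of at most $k$
nodes, Bubeck, Coester and Rabani obtained the asymptotically optimal randomized
competitive ratio $O(k^2)$, using continuous-time mirror descent on an evolving
tree. We give an elementary proof of their theorem, with ratio $4k^2$. The
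searcher computes distances in a tree with a soft minimum in place of the
minimum, multiplies them by random factors drawn once per node, and follows the
smallest. The analysis is two short inductions over the tree. It uses no
differential equation, convex program or rounding, and it also gives their more
general $O(k^2\log d_{\max})$ bound for the evolving tree game.
\end{abstract}

\section{Introduction}

\paragraph{Our results.}
We give a short, self-contained proof of the theorem of Bubeck, Coester and
Rabani~\cite{BCR22} that width $k$ layered graph traversal has an
$O(k^2)$-competitive randomized algorithm. The proof allows arbitrary
non-negative real weights and has no additive term. It also covers their results
on small set chasing and on the evolving tree game. The asymptotic bounds are
theirs; the contribution here is the algorithm and its analysis.

\paragraph{Problem definition.}
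The input is a connected undirected graph $G$ with non-negative edge weights.
Its nodes are split into layers $V_0=\{a\},V_1,\dots,V_n=\{b\}$, and each edge
joins two consecutive layers. The searcher starts at $a$. It knows a bound $k$
on the size of the layers, the \emph{width}, but it does not know $n$. In round
$i$ it learns the subgraph $G_i$ induced by $V_0\cup\dots\cup V_i$, and must walk
within $G_i$ to some node of $V_i$, backtracking if it wishes. A randomized
searcher is \emph{$C$-competitive} if the expected weight of its whole walk is
always at most $C\cdot\dist_G(a,b)$. Throughout, the adversary is oblivious:
the input is fixed before any random choice is made.

\subsection{Motivation and past work}

The problem is due to Papadimitriou and Yannakakis~\cite{PY91}. Fiat et
al.~\cite{FFK98} reduced it to trees and proved it equivalent to chasing sets of
$k$ points in a metric space~\cite{CL91}. Its deterministic competitive ratio is
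$\Theta(2^k)$~\cite{FFK98,CT26}. With randomization, Ramesh~\cite{Ram95}
achieved $O(k^{13})$. Bubeck, Coester and Rabani improved this to
$O(k^2)$~\cite{BCR22} and then proved a matching lower bound~\cite{BCR23}.

We know of two earlier proofs of the upper bound. The original
one~\cite{BCR22} adapts entropic mirror descent~\cite{BCLL19} to a changing
tree. It needs an existence theorem for a differential inclusion, a shifted
entropy, damped dynamics, revised edge weights and a two-part potential. The
potential is checked against four kinds of step, and the resulting fractional
strategy is then converted into a randomized one.

The second proof is a by-product of the work of Cosson and
Massouli\'e~\cite{CM26} on collective tree exploration, combined with a
reduction from~\cite{CM24}. They follow the minimizer of a power regularizer.
Its motion is analyzed through an electrical network, with separate arguments
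for growth, deletion and forks, and it is rounded with the help of a second
potential. This is the work closest to ours. Our potential is the minimum value
of their regularizer, for a different exponent, but our searcher does not follow
the minimizer. Section~\ref{sec:derivation} explains why this change removes
most of the work.

\subsection{Our methods}

\paragraph{The game and the algorithm.}
We use a discrete version of the evolving tree game of~\cite{BCR22}, with a
single kind of step (another discrete version appears in~\cite{CT26}). The
algorithm occupies a leaf of a tree that the adversary extends and prunes. We
estimate the length $F_c$ of each branch $c$ by the usual shortest path
recursion, with $\min_c F_c$ replaced by $(\sum_c F_c^{-q})^{-1/q}$. Starting
from the root, the algorithm enters branch $c$ with probability proportional to
$F_c^{-(q+1)}$. Because the two exponents differ by one, these probabilities
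are proportional to the partial derivatives of the soft minimum. As a result,
all movement can be charged directly to the growth of the estimate at the root.
Both of the following theorems of~\cite{BCR22} follow, the second with an
explicit constant.

\begin{theorem}\label{thm:evolving}
The evolving tree game of depth $k$ has an $O(k^2\log d_{\max})$-competitive
randomized algorithm. Here $d_{\max}\ge2$ bounds all degrees during the game,
and need not be known to the algorithm.
\end{theorem}

\begin{theorem}\label{thm:main}
Width $k$ layered graph traversal has a $4k^2$-competitive randomized
algorithm. So does chasing sets of at most $k$ points in an arbitrary metric
space.
\end{theorem}

\paragraph{Borrowed ideas.}
Besides the game and the potential, several ingredients are known. The
reductions to trees follow~\cite{FFK98}. For $q=1$ the recursion computes
effective resistance, which Coester and Koutsoupias~\cite{CK19} used for the
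$k$-taxi problem. Drawing perturbations once, so that the leader rarely changes,
is the idea of following the perturbed leader~\cite{KV05}. Races between
exponential clocks are a standard way to sample; see~\cite{CHP26} for a recent
online use. Paying for only one direction of movement in a tree is also
standard; see, e.g.,~\cite{BCLL19}.

\subsection{Organization}

Section~\ref{sec:game} contains the algorithm and its entire analysis.
Section~\ref{sec:derivation} is commentary, and no proof depends on it.
Section~\ref{sec:reductions} deduces the two theorems.

\section{The Discrete Tree Game}\label{sec:game}

Trees are finite, have non-negative edge weights, and are rooted at a node $r$.
A leaf is a node without children. We write $w_u$ for the weight of the edge
from $u$ to its parent, and $\opt(T)$ for the distance from $r$ to the nearest
leaf of $T$.

The game starts with the tree $T_0=\{r\}$ and the algorithm at $r$. In round
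$i$, the adversary attaches arbitrary trees of new nodes below some leaves of
$T_{i-1}$, and selects a non-empty set of leaves of the result. The algorithm
walks to a selected leaf and pays the distance. The next tree $T_i$ is the union
of the paths from $r$ to the selected leaves.

We say that a tree has \emph{type $(h,D)$} if, on every root-to-leaf path, at
most $h$ nodes have two or more children, and the product of their numbers of
children is at most $D$.

\begin{theorem}\label{thm:game}
For every $q>0$ there is a randomized algorithm $A_q$ with the following
guarantee. If $T_0,\dots,T_n$ all have type $(h,D)$, then its expected cost is
at most
\[
D^{1/q}\,\bigl(1+2(q+1)h\bigr)\cdot\opt(T_n).
\]
\end{theorem}

\subsection{Additional notation}

Given a tree $T$, put $f_u=0$ at each leaf, and define from the bottom up
\begin{equation}\label{eq:rec}
F_c=w_c+f_c,\qquad\qquad f_u^{-q}=\sum_{c\text{ child of }u}F_c^{-q},
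\end{equation}
with the conventions $0^{-q}=\infty$ and $\infty^{-q}=0$. Since $f_u\le F_c$ for
every child $c$ of $u$, we have $f_r\le\opt(T)$.

Let $(h_u,D_u)$ be the smallest type of the subtree rooted at $u$, and put
$K_u=D_u^{1/q}\ge1$. If $u$ has $d$ children and $c$ is one of them, then
$d^{1/q}K_c\le K_u$. If $d\ge2$, then also $h_c+1\le h_u$.

\subsection{The algorithm}

\begin{quote}
\textbf{Algorithm $A_q$.} When a node $c$ is created, give it an independent
exponential random variable $\xi_c$ of mean $1$, its \emph{clock}. In each round,
compute~\eqref{eq:rec} for the new tree. Let each non-leaf node \emph{point} at
the child $c$ that minimizes $\xi_cF_c^{q+1}$, breaking ties by a fixed order.
Go to the leaf reached by following the pointers from the root.
\end{quote}

Write $P_u$ for the path that follows the pointers from $u$ to a leaf. The
values~\eqref{eq:rec} are not random. Hence the pointer of $u$ depends only on
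the clocks of its children, and is independent of the paths $P_c$ that start at
those children.

If $f_u=0$, then $u$ is a leaf or points at a child $c$ with $w_c=f_c=0$, so
$P_u$ has weight $0$. If $f_u>0$, then $F_c>0$ for all children $c$. Among
independent exponential variables, each is the smallest with probability
proportional to its rate. So in this case $u$ points at $c$ with probability
\[
p_c=\frac{F_c^{-(q+1)}}{\sum_{v\text{ child of }u}F_v^{-(q+1)}}.
\]

\subsection{Competitive analysis}

The distance that the algorithm descends exceeds the distance that it climbs by
exactly its final distance from the root. Therefore
\begin{equation}\label{eq:cost}
\text{cost}=\text{final distance from the root}
+2\cdot\text{total distance climbed}.
\end{equation}
We bound the two terms in turn.

\subsubsection{Distance from the root}

\begin{lemma}\label{lem:prob}
If $f_u>0$, then $p_cK_c\le K_u\,(f_u/F_c)^{q+1}$ for every child $c$ of $u$.
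\end{lemma}

\begin{proof}
Let $u$ have $d$ children $v$. The numbers $(f_u/F_v)^q$ sum to $1$, so
convexity of $z\mapsto z^{1+1/q}$ gives $\sum_v(f_u/F_v)^{q+1}\ge d^{-1/q}$.
Thus $p_c\le d^{1/q}(f_u/F_c)^{q+1}$. Now use $d^{1/q}K_c\le K_u$.
\end{proof}

\begin{lemma}\label{lem:length}
The expected weight $L_u$ of $P_u$ is at most $K_uf_u$. In particular,
$w_u+L_u\le K_uF_u$ for $u\ne r$.
\end{lemma}

\begin{proof}
If $f_u=0$, then $L_u=0$. Otherwise, by induction from the leaves,
Lemma~\ref{lem:prob} and~\eqref{eq:rec},
\[
L_u=\sum_cp_c(w_c+L_c)\le\sum_cp_cK_cF_c
\le K_uf_u^{q+1}\sum_cF_c^{-q}=K_uf_u.\qedhere
\]
\end{proof}

\subsubsection{Distance climbed}

Fix a round that turns $T$ into $T'$. Primed symbols refer to $T'$; unprimed
symbols and the word ``child'' refer to $T$. For $u\in T\setminus T'$ put
$f'_u=F'_u=\infty$. A non-leaf of $T$ that survives in $T'$ keeps at least one
child and gains none. So the primed values also satisfy~\eqref{eq:rec} at every
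non-leaf of $T$, with the sum taken over its children in $T$. At the leaves of
$T$ we have $f'_u\ge0=f_u$. By induction, $f'_u\ge f_u$ and $F'_u\ge F_u$
throughout $T$.

\begin{lemma}\label{lem:switch}
Let $u\in T\cap T'$ with $f_u>0$. The probability that $u$ points at its child
$c$ in $T$ but not in $T'$ is at most $p_c\bigl(1-(F_c/F'_c)^{q+1}\bigr)$.
\end{lemma}

\begin{proof}
This is trivial if $c\notin T'$. Otherwise, $u$ points at $c$ in both trees
whenever $\xi_c(F'_c)^{q+1}<\xi_vF_v^{q+1}$ for all children $v\ne c$. That
event has probability
\[
\frac{(F'_c)^{-(q+1)}}{(F'_c)^{-(q+1)}+\sum_{v\ne c}F_v^{-(q+1)}}
\ \ge\ \frac{(F'_c)^{-(q+1)}}{\sum_{v}F_v^{-(q+1)}}
\ =\ p_c\,(F_c/F'_c)^{q+1}.\qedhere
\]
\end{proof}

We measure an increase from $x$ to $y$, where $0<x\le y\le\infty$, by
\[
\psi(x,y)=\frac{q+1}{q}\,x^{q+1}\bigl(x^{-q}-y^{-q}\bigr)
=(q+1)\int_0^{y-x}\Bigl(\frac{x}{x+t}\Bigr)^{q+1}dt,
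\]
and we put $\psi(0,y)=0$. The integrand is at most $1$, increases with $x$, and
decreases if its exponent is raised to $q+2$. These three facts give,
respectively,
\begin{align}
\psi(x,y)&\le(q+1)(y-x),\label{eq:psi1}\\
\psi(x,y)&\le\psi(w+x,w+y)&&\text{for }w\ge0,\label{eq:psi2}\\
\psi(x,y)&\ge x\bigl(1-(x/y)^{q+1}\bigr)&&\text{for }x>0.\label{eq:psi3}
\end{align}

For $u\in T\cap T'$, let $B_u$ be the expected weight of the edges of $P_u$ that
are not on $P'_u$. The expected distance climbed in this round is $B_r$.

\begin{lemma}\label{lem:climb}
For every $u\in T\cap T'$ we have $B_u\le h_uK_u\,\psi(f_u,f'_u)$.
\end{lemma}

\begin{proof}
We use induction from the leaves of $T$. If $f_u=0$, then $B_u\le L_u=0$, so
assume $f_u>0$. By induction and~\eqref{eq:psi2}, every child $c$ that survives
in $T'$ satisfies
\begin{equation}\label{eq:ih}
B_c\le h_cK_c\,\psi(F_c,F'_c).
\end{equation}
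If $u$ has only one child $c$, this is the claim, because then $B_u=B_c$ and
$(h_u,K_u,f_u,f'_u)=(h_c,K_c,F_c,F'_c)$.

Otherwise, split $B_u$ according to the child $c$ at which $u$ points in $T$,
and according to whether it still points there in $T'$. These events are
independent of the clocks strictly below $c$.
\begin{itemize}
\item The event that the pointer stays at $c$ requires $c\in T'$ and has
probability at most $p_c$. By~\eqref{eq:ih}, it contributes at most
$h_c\,p_cK_c\,\psi(F_c,F'_c)$.
\item If the pointer leaves $c$, the whole path is lost, and its expected weight
is $w_c+L_c\le K_cF_c$. By Lemma~\ref{lem:switch} and~\eqref{eq:psi3}, this
event contributes at most $p_cK_c\,\psi(F_c,F'_c)$.
\end{itemize}
Using $h_c+1\le h_u$, then Lemma~\ref{lem:prob}, and then~\eqref{eq:rec} for
both trees, we get
\begin{align*}
B_u&\le h_u\sum_cp_cK_c\,\psi(F_c,F'_c)\\
&\le h_uK_u\,\frac{q+1}{q}\,f_u^{q+1}\sum_c\bigl(F_c^{-q}-(F'_c)^{-q}\bigr)
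=h_uK_u\,\psi(f_u,f'_u).\qedhere
\end{align*}
\end{proof}

\subsubsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Let $\Phi_i$ be the value of $f_r$ in $T_i$, so that $\Phi_0=0$ and
$\Phi_n\le\opt(T_n)$. By Lemma~\ref{lem:length}, the expected final distance
from the root is at most $D^{1/q}\Phi_n$. By Lemma~\ref{lem:climb}
and~\eqref{eq:psi1}, the expected distance climbed in round $i$ is at most
$hD^{1/q}(q+1)(\Phi_i-\Phi_{i-1})$. Sum over $i$ and apply~\eqref{eq:cost}.
\end{proof}

\section{Derivation of Algorithm and Potential Function}\label{sec:derivation}

The recursion~\eqref{eq:rec} is the series-parallel rule for minimizing
$\sum_uw_ux_u^{1+1/q}$ over unit flows $x$ from the root to the leaves. This
objective is the power regularizer of~\cite{CM26}, and $f_r$ is its minimum. The
minimizing flow splits in proportion to $F_c^{-q}$.

Suppose that the algorithm were distributed according to that flow. When the
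edge of a leaf $\ell$ grows, it would pay at rate $x_\ell$, while the potential
would grow only at rate $x_\ell^{1+1/q}$. The ratio is unbounded as
$x_\ell\to0$. In~\cite{CM26}, the rules of the game and the rounding keep the
masses away from $0$, and deletions are treated separately. In~\cite{BCR22},
small masses are the reason for shifting the entropy, and the shift is the
reason for the damping.

We instead split in proportion to the derivatives
$\partial f_u/\partial F_c=(f_u/F_c)^{q+1}$. The rate of payment is then
comparable to the growth of the potential however small the masses are, so a
deletion is just an increase to $F'_c=\infty$. The price is that the derivatives
sum to less than $1$, and normalizing them loses up to $d^{1/q}$ at a node with
$d$ children.

This accounts for both factors of $k$. To keep the loss constant across $k$
binary branchings, we take $q$ of order $k$. Each branching then adds $O(q)$ to
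the ratio through changes of its pointer.

\section{Reductions and Applications}\label{sec:reductions}

\begin{lemma}\label{lem:width}
If each of $T_0,\dots,T_n$ has at most $k$ leaves, then the expected cost of
$A_k$ is at most $4k^2\opt(T_n)$.
\end{lemma}

\begin{proof}
Let $d_1,d_2,\dots$ be the numbers of children of the non-leaves on a
root-to-leaf path. The subtrees hanging off the path are disjoint and each
contains a leaf, so $\sum_j(d_j-1)\le k-1$. As $d_j\le2^{d_j-1}$, the trees have
type $(k-1,2^{k-1})$. Theorem~\ref{thm:game} with $q=k$ gives a ratio of at most
$2(1+2(k^2-1))<4k^2$.
\end{proof}

\subsection{Layered graph traversal}

\begin{proof}[Proof of Theorem~\ref{thm:main} for layered graphs]
For $v\in V_i$ let $\delta(v)=\dist_{G_i}(a,v)$, and let $U_i$ be the set of
$v\in V_i$ with $\delta(v)<\infty$. This set is non-empty, because a path from
$a$ to $b$ lies in $G_i$ up to its first visit to $V_i$. We build online a tree
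$T_i$ with root $a$ and leaf set $U_i$, in which each leaf $v$ is at distance
$\delta(v)$ from the root.

For $i\ge1$ and $v\in U_i$, take a shortest path from $a$ to $v$ in $G_i$. Let
$u\in V_{i-1}$ be the node just before its first visit to $V_i$. The part up to
$u$ lies in $G_{i-1}$ and is a shortest path, so $u\in U_{i-1}$ and this part
has weight $\delta(u)$. The rest is a path from $u$ to $v$ in $G_i$ of weight
$\delta(v)-\delta(u)$. Attach $v$ below the leaf $u$ of $T_{i-1}$ by an edge of
that weight. After doing so for all $v\in U_i$, select the leaves $U_i$.

Each tree edge stands for an already revealed path of the same weight, so the
searcher can copy the moves of $A_k$ at the same cost. Since
$\opt(T_n)=\delta(b)=\dist_G(a,b)$, Lemma~\ref{lem:width} completes the proof.
\end{proof}

\subsection{Small set chasing}

Here the algorithm starts at a point $x_0$ of a metric space. In round $i$ it
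receives a non-empty set $X_i$ of at most $k$ points and must move to one of
them. Its total movement is compared with the least total movement that serves
all the requests.

\begin{proof}[Proof of Theorem~\ref{thm:main} for set chasing]
The leaves of $T_i$ are fresh copies of the points of $X_i$, where
$X_0=\{x_0\}$. Put $\delta_0(x_0)=0$, and for $v\in X_i$ put
$\delta_i(v)=\min_{u\in X_{i-1}}(\delta_{i-1}(u)+\dist(u,v))$. Attach $v$ below
a minimizing $u$ by an edge of weight $\dist(u,v)$. Then
$\opt(T_n)=\min_v\delta_n(v)$ is the offline optimum. By the triangle
inequality, following $A_k$ costs no more in the metric space than in the tree.
Apply Lemma~\ref{lem:width}.
\end{proof}

\subsection{Evolving trees}

This subsection is needed only for Theorem~\ref{thm:evolving}. The evolving tree
game of~\cite{BCR22} starts from a root joined to one leaf by an edge of weight
$0$. Each step $j=1,2,\dots$ of the adversary is of one of three kinds.
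\begin{itemize}
\item It \emph{grows} the edge of a leaf at unit rate for a finite time.
\item It \emph{forks} a leaf, giving it two or more children by edges of weight
$0$.
\item It \emph{deletes} a leaf that is not the child of the root. If the parent
is left with one child, the parent's two edges are merged and their weights
added.
\end{itemize}
No root-to-leaf path ever has more than $k$ edges. The algorithm must always
occupy a leaf. It pays for its moves, and for the growth of the edge of the leaf
it occupies. Its cost is compared with $\opt$, the final distance from the root
to the nearest leaf. Note that the distance to the nearest leaf never decreases.

\begin{proof}[Proof of Theorem~\ref{thm:evolving}]
We first assume a known degree bound $d\ge2$ and allow an additive error
$\eps>0$. Then we remove these two concessions.

\emph{Discretization.} We maintain a tree $T$ of the discrete game that
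subdivides the evolving tree, each edge of the latter becoming a path of at
least the same weight. The initial edge, the forks and the deletions are copied,
without merging edges. If step $j$ grows a leaf, then at its start, and again
after every $\eps2^{-j}$ units of time, we extend the corresponding leaf of $T$
by an edge of weight $\eps2^{-j}$. Step $j$ overshoots by at most $\eps2^{-j}$,
so $\opt(T)\le\opt+\eps$. Moreover, $T$ always has type $(k,d^k)$.

We occupy the leaf that corresponds to the position of $A_q$ in $T$.
Identity~\eqref{eq:cost} also holds in the evolving tree, where paying for
growth counts as descending. Neither of its terms is larger there than in $T$.
With $q=k\log_2d\ge1$, Theorem~\ref{thm:game} bounds the expected cost by
\begin{equation}\label{eq:known}
2\bigl(1+2(q+1)k\bigr)(\opt+\eps)\le10k^2(\log_2d)(\opt+\eps).
\end{equation}

\emph{Unknown degree.} For $m=0,1,\dots$, let copy $m$ be this algorithm with
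$d=2^{2^m}$, simulated from the start of the game and stopped just before some
degree exceeds $d$. Let $C_m$ be its cost. Always follow the first copy that has
not stopped, changing copies by way of the root. Reaching copy $m$ from the root
and following it costs at most $C_m$, and so does returning to the root. The
last copy used has $2^m\le2\log_2d_{\max}$. By~\eqref{eq:known}, the expected
total is at most
\[
\sum_{m:\,2^m\le2\log_2d_{\max}}20k^2\,2^m(\opt+\eps)
\le80k^2(\log_2d_{\max})(\opt+\eps).
\]

\emph{Choosing $\eps$.} At first, stay for free on leaves that are at distance
$0$ from the root and are not growing. This is possible until the only leaf at
distance $0$ is to be deleted or starts to grow. In the latter case, stay on it
until the step ends or another leaf is equally near the root. In both cases, now
let $\eps$ be the distance from the root to the nearest surviving leaf. Then
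$0<\eps\le\opt$, and $\eps$ depends only on the adversary's play. Simulate the
algorithm above with this $\eps$ from the start of the game, join it by way of
the root, and follow it. This adds at most $2\eps$ to its cost, so the expected
total is $O(k^2\log d_{\max})\cdot\opt$.
\end{proof}

\section{Conclusion}

The optimal order $k^2$ for layered graph traversal is attained by a searcher
whose position is an explicit function of the current tree and of one random
number per node. The same algorithm handles other shapes of tree through the
choice of $q$. For example, $k\ge2$ disjoint paths from the source give trees of
type $(1,k)$, and $q=\log_2k$ recovers the $O(\log k)$ bound of~\cite{FFK98} for
that case. We have not tried to optimize the constants.

\end{document}
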